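\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ACl}{\operatorname{ACl}}
\newcommand{\Pic}{\operatorname{Pic}}
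\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Affine complements of hypersurfaces]
{Affine complements of hypersurfaces: uniformity and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which normal affine varieties have the property that all their
hypersurfaces have an affine complement. If the functions which witness
affineness are required to have poles of bounded order, the answer is: exactly
the numerically $\QQ$-factorial ones. Without such a bound the property encodes
arbitrary Diophantine equations. To every projective scheme $V$ over $\QQ$ we
attach a variety with a single log canonical singularity, whose affine class
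group vanishes if and only if $V$ has no rational point. Consequently no
algorithm decides the property.
\end{abstract}

\maketitle

\noindent
Mathematics Subject Classification (2020):
14C20; 13C20; 14B05; 14R05; 11U05

%===========================================================
\section*{Introduction}

Let $E$ be an effective Weil divisor on a normal affine variety $X$. The
complement of $E$ is affine precisely when there is an identity
$$ 1=a_1h_1+\ldots+a_nh_n \, , $$
in which the regular functions $a_i$ vanish on $E$ and the rational functions
$h_i$ have poles only along $E$. The following is known about the varieties on
which this happens for every $E$.
\par\smallskip\noindent
- They include the $\QQ$-factorial varieties, since a Cartier divisor is locally
given by one equation.
\par\smallskip\noindent
- They include all normal affine surfaces, $\QQ$-factorial or not. This is a
theorem of Nagata \cite{nagata}.
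\par\smallskip\noindent
- They include the product of a normal affine surface with a smooth affine
curve, see \cite[\S 3]{brenner}.
\par\smallskip\noindent
- Among the normal monoid rings and the determinantal rings they include only
the $\QQ$-factorial ones, see \cite[\S 4]{brenner}.
\par\smallskip

Brenner \cite{brenner} introduced a quotient of the divisor class group, the
\emph{affine class group} $\ACl X$, which vanishes exactly for these varieties.
He asked for which local rings it equals the class group modulo torsion, and
whether rational singularities are among them. We address here the underlying
problem of characterizing the varieties with $\ACl X=0$. Its uniform version
turns out to have a complete numerical solution, whereas the problem itself
admits no algorithmic solution.

In the first section we define the \emph{affine index} of $E$, the smallest pole
order which is possible in an identity as above. It is finite if and only if the
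complement is affine, and it is one if and only if $E$ is Cartier.

In the second section we show that the affine index is bounded on the effective
divisors equivalent to multiples of $D$ if and only if $D$ is numerically
$\QQ$-Cartier in the sense of Boucksom, de Fernex, Favre and Urbinati
\cite{bdff}, \cite{bdffu} (Theorem \ref{uniform}). Hence it is bounded on all
effective divisors if and only if $X$ is numerically $\QQ$-factorial
(Cor.~\ref{numfactorial}). This extends the theorem of Nagata, for varieties, to
every dimension, makes it uniform, and supplies a converse.

The third section provides singularities obtained by contracting an abelian
variety, on which only a chosen space of divisor classes is algebraic. The
construction adapts a method of Parameswaran and van Straten \cite{pvs}.

In the fourth section we prove that the failure of affineness can be as
complicated as the set of rational points of any projective scheme $V$ over
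$\QQ$. There is a variety $X$ with one singular point such that the lines of
local divisor classes which contain a hypersurface with non-affine complement
are exactly the points of $V(\QQ)$ (Theorem \ref{universal}). Hilbert's tenth
problem over $\QQ$ has recently been solved in the negative \cite{openai}. It
follows that one cannot decide whether $\ACl X=0$, nor whether the local affine
class group is the class group modulo torsion, nor whether $X$ has a small
modification (Cor.~\ref{undecidable}). Only this corollary depends on
\cite{openai}. The use of irrational boundary points of the ample cone of an
abelian variety goes back to Cutkosky \cite{cutkosky}. For an earlier reduction
of Hilbert's tenth problem to a geometric question see Poonen \cite{poonen}.

The singularities in this theorem are log canonical. Section five shows that
nothing of the kind happens for log terminal singularities, and it answers
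Brenner's question on rational singularities in the negative.

%===========================================================
\section{The affine index}

We work over an algebraically closed field $k$ of arbitrary characteristic.
Varieties are irreducible and reduced, and divisors are Weil divisors. For a
divisor $D$ on a normal affine variety $X=\Spec A$ we write $\O(D)$ for the
fractional ideal $\{q\in K(X): D+(q)\geq 0\}\cup\{0\}$.

We recall the notions of \cite[\S 1]{brenner}. A divisor $D$ on $X$ is
\emph{coaffine} if all effective divisors linearly equivalent to $D$ have an
affine complement. It is \emph{strongly coaffine} if $nD$ is coaffine for all
$n\in\ZZ$. It is \emph{affine trivial} if adding it preserves strong
coaffineness. The affine trivial divisors form a group, they are strongly
coaffine, and they include the $\QQ$-Cartier divisors. The quotient by this
group is $\ACl X$. The same definitions apply to the local rings of $X$, and
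coaffineness can be tested on these \cite[Lemma 1.2, Prop.~1.4]{brenner}.

\begin{definition}
The \emph{affine index} $\kappa(E)$ of an effective divisor $E$ on $X$ is the
smallest integer $c\geq 1$ such that
$$ 1\in \O(-E)\cdot\O(cE) \, .$$
If there is no such integer, we put $\kappa(E)=\infty$.
\end{definition}

\begin{lemma}
\label{indexfund}
The complement of $E$ is affine if and only if $\kappa(E)$ is finite. We have
$\kappa(E)=1$ if and only if $E$ is Cartier.
\end{lemma}
\begin{proof}
An open subset $D(\foa)$ of a noetherian affine scheme is affine if and only if
$\foa$ generates the unit ideal in its ring of global sections. Here
$\foa=\O(-E)$, and this ring is the union of the $\O(cE)$. The condition
$\kappa(E)=1$ says that $\O(-E)$ is invertible.
\end{proof}

Let $Y$ be projective over a noetherian ring. An invertible sheaf on $Y$ is
\emph{nef} (\emph{numerically trivial}) if its degree on every curve in a closed
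fiber is nonnegative (zero). We use three results of Keeler
\cite[Lemma 2.18, Theorems 1.4 and 1.5]{keeler}. Both properties are stable
under base change. The group $N^1(Y)$ of invertible sheaves modulo numerically
trivial ones is finitely generated. Finally, Fujita's vanishing theorem holds:
if $\mathcal H$ is ample, there exists $m_0$ such that
$H^i(Y,\mathcal H^m\otimes\mathcal N)=0$ for all $i>0$, all $m\geq m_0$ and all
nef $\mathcal N$.

The next lemma replaces the ample divisor in Goodman's criterion \cite{goodman}
by a nef one. The second half of its proof is a standard argument, related to a
theorem of Gruson.

\begin{lemma}
\label{nefcrit}
Let $R$ be a noetherian ring and let $\varphi:Y\ra\Spec R$ be projective and
surjective. Let $u$ be a section of a nef invertible sheaf $\shL$, and suppose
that its non-vanishing locus $Y_u$ is the preimage of an open subset
$U\subseteq\Spec R$. Then $U$ is affine.
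\end{lemma}
\begin{proof}
Choose a very ample sheaf $\shA$ such that $H^i(Y,\shA\otimes\shL^n)=0$ for all
$i>0$ and $n\geq 0$. The cohomology of $\shA$ on $Y_u$ is the direct limit of
these groups under multiplication by $u$, so it vanishes for $i>0$. Also
$R^i\varphi_*\shA=0$ for $i>0$. Hence $H^i(U,\widetilde M)=0$ for $i>0$, where
$M=\Gamma(Y,\shA)$. The module $M$ is finitely generated. Its support is
$\Spec R$, because $\shA$ is globally generated and $\varphi$ is surjective.

Suppose that $U$ is not affine. Every quasicoherent sheaf on $U$ comes from an
$R$-module, so by Serre's criterion there is a largest $q>0$ for which the
functor $N\mapsto H^q(U,\widetilde N)$ is not zero. This functor is right exact
and commutes with direct sums. Thus it is $N\mapsto Q\otimes N$ for some
$Q\neq 0$. Choose an injective module $I$ with $\Hom(Q,I)\neq 0$, and let $\fop$
be an associated prime of $\Hom(Q,I)$. Since $\fop$ lies in the support of $M$,
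there is a non-zero map $M\ra R/\fop\subseteq\Hom(Q,I)$. Therefore
$Q\otimes M\neq 0$, a contradiction.
\end{proof}

By a \emph{small modification} we mean a projective birational morphism
$X^+\ra X$, with $X^+$ normal, whose exceptional locus is non-empty and has
codimension at least two. Such morphisms are the classical obstruction to
affineness, compare \cite[Remark 1.8]{brenner}.

\begin{lemma}
\label{small}
Let $p:X^+\ra X$ be a small modification and let $D^+$ be ample on $X^+$. Then
$p_*D^+$ is not strongly coaffine.
\end{lemma}
\begin{proof}
Choose a point $y$ on a contracted curve and an effective divisor
$E^+\sim nD^+$, $n>0$, which avoids $y$. Put $E=p_*E^+$. Since $E^+$ meets the
curve, $p(y)$ lies on $E$. Thus the elements of $\O(-E)$ vanish at $y$. The
elements of $\O(cE)$ are regular at $y$, because $p$ contracts no divisor. Hence
$\kappa(E)=\infty$.
\end{proof}

%===========================================================
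\section{Numerically Cartier divisors}

Let $X=\Spec A$ be a normal affine variety. By \cite{dejong} there is a
projective, surjective and generically finite morphism $f:Y\ra X$ from a smooth
variety, which we fix. Let $F_1,\ldots,F_t$ be the prime divisors of $Y$ whose
image has codimension at least two. A divisor $D$ on $X$ is Cartier in
codimension one, so its pull-back has a well defined coefficient along every
other prime divisor. We denote by $f^\circ D$ the divisor with these
coefficients and with coefficient zero along the $F_i$.

\begin{definition}
The divisor $D$ is \emph{numerically $\QQ$-Cartier} if $f^\circ D+\sum b_iF_i$ is
numerically trivial for suitable $b_i\in\QQ$. If this holds for all $D$, then
$X$ is \emph{numerically $\QQ$-factorial}.
\end{definition}

This notion is due to \cite{bdff} and \cite{bdffu} in characteristic zero, and
to Takagi \cite{takagi} in the setting of alterations. The numerically
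$\QQ$-Cartier divisors form a group which contains the principal divisors. That
it does not depend on $f$ will also follow from Theorem \ref{uniform}. Every
normal surface is numerically $\QQ$-factorial, since the intersection matrix of
the $F_i$ is negative definite.

The main step is to bound the pole order on $Y$. For this we put all
numerically trivial effective divisors into one family of finite type, and we
apply Lemma \ref{nefcrit} to its total space. Here it matters that the lemma
requires no flatness.

\begin{proposition}
\label{bound}
Let $Y$ be a variety which is projective over the affine variety $X'=\Spec A'$,
where $A'=\Gamma(Y,\O_Y)$. Then there exists an integer $c\geq 1$ with the
following property. For every numerically trivial effective Cartier divisor $G$
on $Y$ and every closed point $x\in X'$ there is an identity
$$ 1=\sum_{i=1}^c a_ih_i \quad\mbox{with}\quad
a_i\in\Gamma(Y,\O_Y(-G))_x \, ,\ \ h_i\in\Gamma(Y,\O_Y(cG))_x \, .$$
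\end{proposition}
\begin{proof}
Let $n=\dim Y$. By Fujita vanishing and Castelnuovo--Mumford regularity there is
an ample sheaf $\shA$ such that $\shA\otimes L$ is globally generated for every
numerically trivial $L$. Since $k$ is infinite, $\shA\otimes L$ is then
generated by $n+1$ sections.

\emph{The family.} Fix finite generating systems of the $A'$-modules
$\Gamma(Y,\shA^2)$ and $\Gamma(Y,\shA)$. Forming linear combinations with
independent indeterminate coefficients, we get on some $Y\times\AA^N$ a matrix
$e=(e_{ij})_{0\leq i,j\leq n}$ of sections of $\shA^2$ and a column
$u=(u_i)_{0\leq i\leq n}$ of sections of $\shA$. Let
$\shY\subseteq Y\times\AA^N$ be defined by the $2$-minors of $(e\,|\,u)$, and
let
$$ \varphi:\shY\ra S=\Spec\Gamma(\shY,\O_\shY) \, .$$
This is the Stein factorization of $\shY\ra X'\times\AA^N$. So $S$ is
noetherian, and $\varphi$ is projective and surjective with connected fibers.
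Let $\shY^0$ be the open set where some $e_{ij}$ does not vanish. On $\shY^0$
the image of $e:(\shA^{-1})^{\oplus n+1}\ra\shA^{\oplus n+1}$ is a subbundle
$\shL$ of rank one, and $u$ is a section of $\shL$. Let $\shI$ be the ideal
sheaf of the zero scheme of $u$.

Call a point $z\in S$ \emph{$c$-good} if $\varphi^{-1}(z)\subseteq\shY^0$ and if
there is an identity
\begin{equation}
\label{good}
u^c=\sum_{i=1}^c a_i\gamma_i \quad\mbox{with}\quad
a_i\in(\varphi_*\shI)_z \, ,\ \ \gamma_i\in(\varphi_*\shL^c)_z \, .
\end{equation}
The $c$-good points form an open set, which grows with $c$. Since $S$ is
noetherian, we may fix $c$ such that this set is as large as possible.

\emph{Numerically trivial fibers are good.} Suppose that
$\varphi^{-1}(z)\subseteq\shY^0$ and that $\shL$ is numerically trivial on
$\varphi^{-1}(z)$. We make the base change to $\O_{S,z}$. Then $\shY=\shY^0$,
and $\shL$ is numerically trivial on all fibers. On an integral projective
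scheme over a field, a section of a numerically trivial sheaf vanishes either
everywhere or nowhere. Since the fibers are connected, $\shY_u$ is the preimage
of $U=D(\varphi_*\shI)$. By Lemma \ref{nefcrit} the set $U$ is affine, so
$\varphi_*\shI$ generates the unit ideal in $\Gamma(U,\O)$. We pull back such a
relation to $\shY_u$ and clear the denominators. This gives \eqref{good} for
some exponent. Hence $z$ is $c$-good.

\emph{Specialization.} Now let $G$ and $x$ be given, and let $s$ be the
canonical section of $L=\O_Y(G)$. Choose generating sections
$\sigma_0,\ldots,\sigma_n$ of $\shA\otimes L$ and $\tau_0,\ldots,\tau_n$ of
$\shA\otimes L^{-1}$. Express $\tau_i\sigma_j$ and $\tau_is$ in the fixed
generating systems. The coefficients define a morphism $X'\ra\AA^N$, hence an
embedding $\iota:Y\ra\shY^0$ with $\iota^*e_{ij}=\tau_i\sigma_j$ and
$\iota^*u_i=\tau_is$. It follows that $\iota^*(\shL,u)=(L,s)$.

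On global functions $\iota$ induces a morphism $X'\ra S$. Let $z$ be the image
of $x$. The fiber $\varphi^{-1}(z)$ lies over a single point of $X'\times\AA^N$,
so as a set it is the image under $\iota$ of the fiber of $Y$ over $x$.
Therefore $z$ is $c$-good. Pulling back \eqref{good} along $\iota$ and dividing
by $s^c$ gives the required identity.
\end{proof}

\begin{theorem}
\label{uniform}
Let $X$ be a normal affine variety. There exists a constant $c(X)$ such that for
every divisor $D$ on $X$ the following are equivalent.
\begin{enumerate}
\item
$D$ is numerically $\QQ$-Cartier.
\item
$\kappa(E)\leq c(X)$ for all effective divisors $E\sim nD$, $n\in\ZZ$.
\item
$\kappa$ is bounded on the set of effective divisors $E\sim nD$, $n\geq 1$.
\end{enumerate}
In particular, a numerically $\QQ$-Cartier divisor is strongly coaffine.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $d=[K(Y):K(X)]$. The ring $A'=\Gamma(Y,\O_Y)$ is the
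integral closure of $A$ in $K(Y)$, and $Y\ra\Spec A'$ is birational with
exceptional divisors $F_i$. Let $c$ be as in Proposition \ref{bound}, and let
$r\geq 1$ annihilate the torsion of $N^1(Y)/\sum\ZZ F_i$. We show that
$\kappa(E)\leq c^2d^2r$ for every effective numerically $\QQ$-Cartier divisor
$E$.

By the choice of $r$ there are integers $b_i$ such that
$G=rf^\circ E+\sum b_iF_i$ is numerically trivial. By the negativity lemma $G$
is effective (see \cite[Lemma 3.39]{kollarmori}, and \cite{takagi} for positive
characteristic). Put $\foa=\O(-E)$. For a prime $\fop\subset A$ of height one,
let $\pi$ be a uniformizer and let $m$ be the multiplicity of $E$ at $\fop$.

If $a\in\Gamma(Y,\O_Y(-G))$, then $a/\pi^m$ is integral over $A_\fop$. This
holds for every $\fop$. Hence the non-leading coefficients of the characteristic
polynomial of $a$ lie in $\foa$, and $a^d\in\foa A'$. Now raise the identity of
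Proposition \ref{bound} to the power $cd$. Every resulting monomial contains
some $a_i^d$. Thus
$$ 1\in\foa\cdot\Gamma(Y,\O_Y(c^2dG)) $$
holds at each maximal ideal of $A'$, and therefore globally. Write
$1=\sum y_jh_j$ with $y_j\in\foa$ and $h_j\in\Gamma(Y,\O_Y(c^2dG))$. The
elements $\pi^{c^2drm}h_j$ are integral over $A_\fop$. So the norm of
$\sum T_jh_j$, which is a form of degree $d$ in the variables $T_j$, has its
coefficients in $\O(c^2d^2rE)$. Substituting $T_j=y_j$ gives
$1\in\foa\cdot\O(c^2d^2rE)$.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Let $c$ be a bound for $\kappa$. Let $v$ be a discrete
valuation of $K(Y)$ with a center on $Y$, and for $n\in\ZZ$ let $v_n$ be the
minimum of $v$ on $\O(nD)$. We have $v_{m+n}\leq v_m+v_n$ and
$v_n+v_{-n}\geq 0$. So the limits $v_\pm=\lim_{n\ra\infty}v_{\pm n}/n$ exist,
and $v_++v_-\geq 0$.

For $n\geq 1$ choose $q\in\O(nD)$ with $v(q)=v_n$, and put $E=nD+(q)$. Then
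$\O(jE)=q^{-j}\O(jnD)$ for all $j$. Thus $1\in\O(-E)\O(cE)$ implies
$$ (v_{-n}+v_n)+(v_{cn}-cv_n)\leq 0 \, .$$
Dividing by $n$ and passing to the limit we obtain
\begin{equation}
\label{balanced}
v_++v_-=0 \, .
\end{equation}
In characteristic zero this is the valuative description of numerically Cartier
divisors in \cite{bdff} and \cite{bdffu}. We give an argument for the remaining
step which works in every characteristic.

Let $M_n=-\sum_F(\ord_F)_n\,F$, where $F$ runs through the prime divisors of
$Y$. Then $\O(nD)\subseteq\Gamma(Y,\O_Y(M_n))$, and $M_n-nf^\circ D$ is a
combination of the $F_i$. By \eqref{balanced} the divisors $M_n/n$ and
$-M_{-n}/n$ converge for $n\ra\infty$ to the same $\RR$-divisor
$P=f^\circ D+\sum b_iF_i$. For every $v$ the numbers $v_n+v(M_n)$ and
$v_{-n}+v(M_{-n})$ are nonnegative. Their sum is $o(n)$ by \eqref{balanced}, so
both are $o(n)$.

Let $C\subset Y$ be a contracted curve. After blowing up finitely many points
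its strict transform $C'$ is smooth. Let $v$ be the order of vanishing along
$C'$. Some section of the pull-back of $\O_Y(M_n)$ vanishes along $C'$ to the
exact order $m_n=v_n+v(M_n)$. Its leading term is a non-zero section of
$\Sym^{m_n}(\mathcal N^*)\otimes\O(M_n)$ on $C'$, where $\mathcal N^*$ is the
conormal bundle. Embed $\mathcal N^*$ into a direct sum of invertible sheaves of
some degree $b$. Then $bm_n+M_n\cdot C\geq 0$. Since $m_n=o(n)$, this gives
$P\cdot C\geq 0$. The same argument with $M_{-n}$ gives $P\cdot C\leq 0$.

Thus $P$ is numerically trivial. This is a system of linear equations for the
$b_i$ with rational coefficients, so it has a rational solution as well.
\end{proof}

\begin{corollary}
\label{numfactorial}
A normal affine variety is numerically $\QQ$-factorial if and only if the affine
index is bounded on the set of all its effective divisors. In this case the
complement of every hypersurface is affine.
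\qed
\end{corollary}

%===========================================================
\section{Contractions of abelian varieties}

On the cone over an abelian variety $B$ every element of $\Pic B$ gives a
divisor class. We need singularities of the same shape which carry only a
prescribed space of classes. Parameswaran and van Straten \cite{pvs} made the
class group of a surface singularity minimal by perturbing the equation of a
generic projection; see \cite{brevik} for the question of prescribing it. We use
their idea in a form in which the perturbed variety is rational, so that its
divisors can be read off directly.

\begin{proposition}
\label{contraction}
Let $B$ be an abelian variety of dimension $g\geq 2$. Let
$\Lambda\subseteq\Pic B\otimes\QQ$ be a finite dimensional subspace and let
$h\in\Lambda$ be ample. Then there exist a normal rational affine variety $X$, a
closed point $x\in X$ and a projective birational morphism $f:W\ra X$ such that
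the following hold.
\begin{enumerate}
\item
$W$ is smooth, $f$ is an isomorphism over $X-\{x\}$, and $f^{-1}(x)$ is a prime
divisor isomorphic to $B$.
\item
The class of $\O_W(B)|_B$ is a negative multiple of $h$.
\item
$\Pic W$ is finitely generated, and its image in $\Pic B\otimes\QQ$ spans
$\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the theorem of Bertini in the following form \cite[I.6.10]{jouanolou}. If
a morphism from a variety to $\PP^N$ has an image of dimension larger than $j$,
then the preimage of a general linear subspace of codimension $j$ is irreducible
of codimension $j$.

\emph{A projection.} Let $H$ be the third power of a very ample sheaf whose
class is a multiple of $h$, and embed $B\subset\PP^N$ by $H$. Let
$\nu:B\ra\PP^{g+1}$ be the finite projection from a general linear subspace
$\Pi$ of codimension $g+2$.

The triples $(y,y',p)$, where $y\neq y'$ lie in $B$ and $p$ lies on the line
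through them, form a variety of dimension $2g+1$. Any four points of $B$ are
linearly independent, so its projection to $\PP^N$ is generically finite. Since
$2g+1>g+2$, the triples with $p\in\Pi$ form an irreducible set of dimension
$g-1$. Thus the points of $B$ which share their image with another point lie in
an irreducible closed set of dimension at most $g-1$. The points whose embedded
tangent space meets $\Pi$ form a set of dimension at most $g-2$. Outside these
two sets $\nu$ is an embedding.

Hence $\nu$ is the normalization of a hypersurface $B_0=V(F)$, of degree $d$
say. The preimage $\Sigma$ of the singular locus of $B_0$ is the zero set of the
conductor. By duality the conductor is the invertible ideal
$\omega_B\otimes\nu^*\omega_{B_0}^{-1}\cong H^{g+2-d}$. So $\Sigma$ has pure
codimension one. It follows that $\Sigma$ is irreducible and that its class lies
in $\QQ h$.

\emph{A second form.} Since $\Lambda$ is spanned by ample classes, we find
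distinct prime divisors $D_1,\ldots,D_l$, different from $\Sigma$, whose classes
span $\Lambda$. Let $\mathcal J$ be the ideal sheaf on $\PP^{g+1}$ generated
locally by $F$ and its partial derivatives, and put
$\mathcal K=\mathcal J^2\cdot\prod_i\shI_{\nu(D_i)}$. The zero set of
$\mathcal K$ on $B$ is $\Sigma\cup\bigcup D_i$. Choose $m>0$ such that
$\mathcal K(d+m-1)$ is globally generated, and let $G$ be a general section of
$\mathcal K(d+m)$. Then $F$ does not divide $G$. By Bertini the divisor of $G$
on $B$ has just one component $R$ besides $\Sigma$ and the $D_i$. Its class is a
multiple of $h$, so the class of $R$ lies in $\Lambda$ as well.

\emph{A rational variety containing $B$.} Let $\pi:T\ra\PP^{g+1}$ be the total
space of $\O(-m)$, with tautological section $t$ of $\pi^*\O(-m)$. Consider
$$ W_0=V(F+tG)\subset T \, .$$
Since $F$ and $G$ are coprime, $W_0$ is a variety of dimension $g+1$, and $\pi$
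maps $W_0-V(G)$ isomorphically onto $\PP^{g+1}-V(G)$. Let $W_1$ be the
normalization of $W_0$. We claim that $W_1$ is smooth along $V(t)$ and that
$V(t)\cong B$ as a scheme.

This is Tougeron's argument \cite{tougeron}. Take local coordinates $y$ at a
point of $B_0$, and let $F_i$ be the partial derivatives of $F$. Since
$G\in\mathcal J^2$, we have in $k[[y,t]]$
$$ F+tG=\mbox{unit}\cdot\Big(F+t\sum b_{ij}F_iF_j\Big) $$
for certain $b_{ij}$. Write
$F(y+\eta)=F+\sum F_i\eta_i+\sum Q_{ij}(y,\eta)\eta_i\eta_j$, and substitute
$\eta_i=t\sum_jw_{ij}F_j$ with unknown series $w_{ij}$. We get
$F(y+\eta)=F+t\sum b_{ij}F_iF_j$ provided that
$$ w_{ij}+t\sum_{\alpha,\beta}Q_{\alpha\beta}(y,\eta)\,w_{\alpha i}w_{\beta j}
=b_{ij} \quad\mbox{for all } i,j \, .$$
These equations are solved by $t$-adic iteration. So the completed local ring of
$W_0$ is isomorphic over $k[[t]]$ to $\widehat\O_{B_0}[[t]]$. Normalization
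commutes with completion, and $B$ is smooth. Hence $W_1$ and $V(t)$ are smooth
at the points in question. Moreover $V(t)$ is finite over $B_0$ and an
isomorphism over its smooth locus, so it is the normalization $B$. This proves
the claim, and it shows that $\O_{W_1}(B)|_B=H^{-m}$.

\emph{The contraction.} The zero section of $T$ contracts to the vertex of the
$m$-th Veronese cone. The Stein factorization of the resulting projective
morphism from $W_1$ to this cone contracts $B$ to a point $x$ of a normal affine
variety, and it is an isomorphism elsewhere. Let $X$ be an affine neighborhood
of $x$ which avoids the image of the singular locus of $W_1$, and let $W$ be its
preimage. Then (i) and (ii) hold.

\emph{The Picard group.} Since $W_1-V(G)\cong\PP^{g+1}-V(G)$, the group $\Cl W_1$
is generated by $\pi^*\O(1)$ and the components of $V(G)$. So is its quotient
$\Pic W$. A component of $V(G)$ cuts out on $B$ a divisor supported on
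$\Sigma\cup R\cup\bigcup D_i$. Thus the image of $\Pic W$ lies in $\Lambda$.

Conversely, $\pi^{-1}(\nu(D_i))$ is a prime divisor of $W_0$, and $W_1\ra W_0$
is an isomorphism at the generic point of $D_i$. So the strict transform of this
divisor contains $D_i$. It meets $B$ inside $\nu^{-1}(\nu(D_i))$, whose only
component of codimension one is $D_i$. Hence it cuts out a positive multiple of
$D_i$, and (iii) follows.
\end{proof}

For the rest of this section let $f:W\ra X$ be as in Proposition
\ref{contraction}. We denote the strict transform of a divisor $D$ by
$\widetilde D$.

\begin{lemma}
\label{lifting}
The following hold.
\begin{enumerate}
\item
If $\shL\in\Pic W$ is nef on $B$, then every section of $\shL|_B$ lifts to $W$.
\item
The map $D\mapsto\widetilde D|_B$ induces an isomorphism
$\Cl\O_{X,x}\otimes\QQ\cong\Lambda/\QQ h$.
\item
$K_X$ is Cartier, and $x$ is a log canonical singular point.
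\end{enumerate}
\end{lemma}
\begin{proof}
(i). For $j\geq 1$ the sheaf $\shL(-jB)|_B$ is ample, so it has no higher
cohomology on the abelian variety $B$. The theorem on formal functions gives
$H^1(W,\shL(-B))=0$.

(ii). The map is well defined and surjective by Proposition \ref{contraction}.
If the class of $\widetilde D|_B$ lies in $\QQ h$, then
$n\widetilde D+jB$ is trivial on $B$ for some $n>0$ and $j\in\ZZ$. By (i) it is
trivial in a neighborhood of $B$, so $nD$ is principal at $x$.

(iii). By adjunction $K_W+B$ is trivial on $B$, hence by (i) in a neighborhood
of $B$. Thus $K_X$ is Cartier and $K_W+B=f^*K_X$.
\end{proof}

\begin{lemma}
\label{complement}
Let $E$ be an effective divisor on $X$, and let $\Delta=\widetilde E|_B$.
\begin{enumerate}
\item
If $\Delta$ is zero or ample, then the complement of $E$ is affine.
\item
Suppose that $\Delta\neq 0$ is the pull-back of a divisor under a surjection
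$B\ra B'$ of abelian varieties with $\dim B'<g$. Then the complement of $E$ is
not affine.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). If $\Delta=0$, then $E$ avoids the only singular point and is Cartier. If
$\Delta$ is ample, then $x\in E$, and $n\widetilde E+B$ is ample on $W$ for
large $n$. Its complement is affine, and it is isomorphic to the complement of
$E$.

(ii). Again $x\in E$. Suppose that an element of $\O(cE)$ has a pole of order
$j>0$ along $B$. Its leading term is a non-zero section of $\O_W(jB)$ on
$B-\Delta$. This is impossible, because $B-\Delta$ is a union of complete
varieties of positive dimension on which $\O_W(-B)$ is ample. So the elements of
$\O(cE)$ are regular at the generic point of $B$, where the elements of $\O(-E)$
vanish. Hence $\kappa(E)=\infty$.
\end{proof}

%===========================================================
\section{Rational points}

By Lemma \ref{complement}, non-affine complements come from rational points on
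the boundary of the ample cone in $\Lambda$. We show that these points can be
prescribed. The idea is that a single quadratic form over a totally real field
encodes a whole system of quadrics over $\QQ$. Let $S_g$ denote the space of
symmetric rational $(g\times g)$-matrices.

\begin{lemma}
\label{norm}
Let $V$ be a projective scheme over $\QQ$. Then there exist a closed embedding
$V\subseteq\PP^{r-1}_\QQ$, a norm $\|\cdot\|$ on $\RR^r$ and an injective linear
map $M:\QQ\oplus\QQ^r\ra S_g$, $g\geq 2$, such that the following hold.
\begin{enumerate}
\item
For $0\neq z\in\QQ^r$, the number $\|z\|$ is rational if and only if
$[z]\in V(\QQ)$.
\item
$M(z_0,z)$ is positive definite if and only if $z_0>\|z\|$, and positive
semidefinite if and only if $z_0\geq\|z\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may suppose that $V\subseteq\PP^s_\QQ$ is defined by forms of one even degree
$\delta$. Apply the Veronese embedding $z_\alpha=w^\alpha$, $|\alpha|=\delta$.
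Then $V\subseteq\PP^{r-1}_\QQ$ is a linear section of the Veronese variety. So
$V(\QQ)$ is the set of common zeros of rational quadratic forms
$q_1,\ldots,q_l$. The form
$$ p_0(z)=\sum_\alpha\binom{\delta}{\alpha}z_\alpha^2 $$
is positive definite. At a vector $z=c\,(w^\alpha)_\alpha$ it takes the value
$c^2(\sum w_i^2)^\delta$. Hence $p_0(z)$ is a rational square whenever
$z\in\QQ^r$ and $[z]\in V(\QQ)$.

Choose a totally real number field $K$ and elements $\theta_j\in K$ such that
$1,\theta_1,\ldots,\theta_l$ are linearly independent over $\QQ$. For a small
rational number $\epsilon>0$ the form $p=p_0+\epsilon\sum\theta_jq_j$ is
positive definite under every embedding $\sigma:K\ra\RR$. Put
$$ \|z\|=\max_\sigma\sqrt{p^\sigma(z)} \, .$$
Let $0\neq z\in\QQ^r$. If $\|z\|$ is rational, then so is $p(z)$, and all
$q_j(z)$ vanish. If conversely all $q_j(z)$ vanish, then $\|z\|^2=p_0(z)$ is a
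square. This proves (i).

Let $P$ be the symmetric matrix of $p$, and consider over $K$ the matrix
$$ M_K(z_0,z)=\begin{pmatrix} z_0 & z^T\\ z & z_0P^{-1}\end{pmatrix} \, .$$
For $z_0>0$ the Schur complement of the lower block is $z_0-p(z)/z_0$. For
$z_0\leq 0$ no conjugate of the matrix is positive semidefinite, unless
$(z_0,z)=0$. So the conjugate under $\sigma$ is positive definite if and only if
$z_0>\sqrt{p^\sigma(z)}$, and likewise in the semidefinite case. Let $M(z_0,z)$
be the matrix of the rational quadratic form
$w\mapsto\operatorname{Tr}_{K/\QQ}(w^TM_K(z_0,z)w)$ on $K^{r+1}\cong\QQ^g$. Over
$\RR$ this form is the orthogonal sum of the conjugates of $M_K(z_0,z)$, which
gives (ii).
\end{proof}

\begin{theorem}
\label{universal}
Let $V$ be a projective scheme over $\QQ$. Then there exist a normal rational
affine variety $X$ over $k$ with exactly one singular point $x$, which is log
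canonical, an isomorphism
$$ \Cl\O_{X,x}\otimes\QQ\cong\QQ^r \, ,\quad r\geq 1 \, ,$$
and a closed embedding $V\subseteq\PP^{r-1}_\QQ$ such that for every divisor $D$
on $X$, with class $z\in\QQ^r$, the following are equivalent.
\begin{enumerate}
\item
$z\neq 0$ and $[z]\in V(\QQ)$.
\item
Some effective divisor linearly equivalent to a multiple of $D$ has a non-affine
complement.
\item
There is a small modification of $X$ on which the strict transform of $D$ is
$\QQ$-Cartier and ample.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the data of Lemma \ref{norm}. Let $C$ be an elliptic curve with origin $o$,
and put $B=C^g$. A vector $w\in\ZZ^g$ defines a homomorphism $\pi_w:B\ra C$. By
the theorem of the cube $\pi_w^*\O_C(o)$ is a quadratic function of $w$. So
there is a linear map
$$ \lambda:S_g\ra\Pic B\otimes\QQ \quad\mbox{with}\quad
\lambda(ww^T)=\pi_w^*\O_C(o) \, .$$
The pull-back of $\lambda(N)$ under the homomorphism $C\ra B$ given by
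$v\in\ZZ^g$ has degree $v^TNv$. Hence $\lambda$ is injective. Effective divisors
on $B$ are nef, so $N$ is positive semidefinite if $\lambda(N)$ is effective.
Conversely, a positive semidefinite $N$ of rank $\rho$ is a positive rational
combination of matrices $w_iw_i^T$ with $\rho$ independent vectors $w_i$. Then
$\lambda(N)$ is the pull-back of an ample class under a surjection
$B\ra C^\rho$, and it is ample if $\rho=g$.

Let $\Lambda$ be the image of $\lambda\circ M$. We identify it with
$\QQ\oplus\QQ^r$, and we put $h=(1,0)$. Let $f:W\ra X$ be given by Proposition
\ref{contraction}. By Lemma \ref{lifting} the point $x$ is log canonical and
$\Cl\O_{X,x}\otimes\QQ=\QQ^r$.

(ii) $\Rightarrow$ (i). Let $E\sim nD$ be effective with non-affine complement.
The effective divisor $\widetilde E|_B$ has a class $(z_0,nz)$, so
$z_0\geq\|nz\|$. By Lemma \ref{complement} it is neither ample nor zero. Hence
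$z_0=\|nz\|\neq 0$. Thus $z\neq 0$ and $\|z\|$ is rational, which means that
$[z]\in V(\QQ)$.

(i) $\Rightarrow$ (iii). The class $(\|z\|,z)$ is rational. Its matrix is
positive semidefinite of rank $\rho$, where $0<\rho<g$. Since $\O_W(B)|_B$ is a
non-zero multiple of $h$, there are integers $n>0$ and $j$ such that
$\shL=\O_W(n\widetilde D+jB)$ restricts on $B$ to the pull-back of a very ample
sheaf under a surjection $B\ra C^\rho$. By Lemma \ref{lifting} the sheaf $\shL$
is generated by global sections along $B$. This holds also on
$W-B\cong X-\{x\}$, because $X$ is affine.

Let $W\ra X^+\ra X$ be the Stein factorization of the morphism $W\ra\PP^N_X$
defined by $\shL$. Then $X^+\ra X$ is an isomorphism over $X-\{x\}$, and its
fiber over $x$ has dimension $\rho$. As $\dim X=g+1$, it is a small
modification. The sheaf $\shL$ descends to an ample sheaf on $X^+$, which
belongs to the strict transform of $nD$.

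(iii) $\Rightarrow$ (ii) is Lemma \ref{small}.
\end{proof}

\begin{corollary}
\label{aclcomputed}
Let $X$ be as in Theorem {\rm\ref{universal}}. If $V(\QQ)=\emptyset$, then
$\ACl X=\ACl\O_{X,x}=0$. Otherwise
$$ \ACl X=\ACl\O_{X,x}=\Cl\O_{X,x}/{\rm torsion}\cong\ZZ^r \, .$$
\end{corollary}
\begin{proof}
Since $X-\{x\}$ is smooth and coaffineness is local, $\ACl X=\ACl\O_{X,x}$. By
the theorem, whether a divisor is strongly coaffine depends only on its class in
$\QQ^r$. So the divisors of class zero are affine trivial. If
$V(\QQ)=\emptyset$, then all divisors are strongly coaffine and hence affine
trivial.

Now let $V(\QQ)\neq\emptyset$, and choose a divisor $D'$ whose class $z'$ lies
over a point of $V(\QQ)$. Suppose that $D$ is affine trivial with class
$z\neq 0$. Then none of the divisors $D'+jD$, $j\in\ZZ$, is strongly coaffine.
So the equations of $V$ vanish at $z'+jz$ for all $j$, and therefore at $z$.
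Then $D$ is not strongly coaffine, a contradiction. Thus $\ACl X$ is the image
of the finitely generated group $\Cl X$ in $\QQ^r$.
\end{proof}

\begin{remark}
A divisor on $X$ is numerically $\QQ$-Cartier only if its class $z$ is zero. So
for $V(\QQ)=\emptyset$ the affine index on $X$ is everywhere finite, but it is
unbounded by Cor.~\ref{numfactorial}. The uniformity in that corollary cannot be
dropped.
\end{remark}

We now use the main theorem of \cite{openai}: there is no algorithm which
decides whether a polynomial with integer coefficients, in any number of
variables, has a rational zero.

\begin{corollary}
\label{undecidable}
Let $k$ be the algebraic closure of a prime field. Consider normal affine
varieties $X$ over $k$, given by equations, with exactly one singular point $x$,
which is log canonical. For none of the following statements is there an
algorithm which decides whether it holds.
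\begin{enumerate}
\item
The complement of every hypersurface in $X$ is affine.
\item
$\ACl\O_{X,x}=\Cl\O_{X,x}/{\rm torsion}$.
\item
$X$ has a small modification.
\end{enumerate}
\end{corollary}
\begin{proof}
We first pass from affine to projective equations, by a device which goes back
to R.~M.~Robinson (see \cite{smorynski}). Given $P\in\ZZ[w_1,\ldots,w_n]$, let
$P^*$ be its homogenization with respect to $w_0$. Define a projective scheme
$V$ by
$$ P^*=0 \, ,\qquad a^2-2b^2=w_0^2 \, ,\qquad
a^2=w_1^2+\ldots+w_n^2+c_1^2+\ldots+c_4^2 \, .$$
In a rational solution with $w_0=0$ we have $a=b=0$, and then all coordinates
vanish. So a point of $V(\QQ)$ gives a rational zero of $P$. Conversely, let a
rational zero of $P$ be given, and put $w_0=1$. Choose a solution of the Pell
equation with $a^2\geq\sum w_i^2$. The theorem of the four squares then provides
the $c_j$. Thus $V(\QQ)\neq\emptyset$ if and only if $P$ has a rational zero.

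Equations for $X$ can be computed from those of $V$. Lemma \ref{norm} is
explicit, and so are divisors on $C^g$ which represent the classes in $\Lambda$.
Spaces of sections, images, normalizations, Stein factorizations and singular
loci are computable by Gr\"obner bases. The general choices in Proposition
\ref{contraction} are those of $\Pi$, of the $D_i$ and of $G$. What we required
of them are conditions on dimension, birationality and irreducibility, which can
be tested. Since $k$ is countable and suitable choices exist, a search finds
them.

By Theorem \ref{universal} and Cor.~\ref{aclcomputed}, statement (i) is
equivalent to $V(\QQ)=\emptyset$, and each of (ii) and (iii) is equivalent to
$V(\QQ)\neq\emptyset$. An algorithm for any of them would therefore decide
whether $P$ has a rational zero.
\end{proof}

%===========================================================
\section{Examples}

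In this section $k=\CC$. We compare the affine class group with the divisor
class group for two classes of singularities which are milder than those above.

\medskip
{\it Log terminal singularities}

\smallskip
\noindent
Here the minimal model program settles the question, and the answer is the same
as for the monoid rings and determinantal rings in \cite[\S 4]{brenner}.

\begin{proposition}
Let $X$ be a normal affine variety such that $(X,\Delta)$ is Kawamata log
terminal for some $\Delta$. Then for a divisor $D$ the following are equivalent.
\begin{enumerate}
\item
$D$ is $\QQ$-Cartier.
\item
$D$ is affine trivial.
\item
$D$ is strongly coaffine.
\end{enumerate}
In particular, $\ACl X=0$ if and only if $X$ is $\QQ$-factorial.
\end{proposition}
\begin{proof}
Only (iii) $\Rightarrow$ (i) needs a proof. The algebra
$\bigoplus_{n\geq 0}\O(nD)$ is finitely generated \cite[Theorem 92]{kollar}. If
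$D$ is not $\QQ$-Cartier, then the $\Proj$ of this algebra is a small
modification on which the strict transform of $D$ is ample
\cite[Lemma 6.2]{kollarmori}. Now apply Lemma \ref{small}.
\end{proof}

\medskip
{\it Rational singularities}

\smallskip
\noindent
On a variety with rational singularities every numerically $\QQ$-Cartier divisor
is $\QQ$-Cartier \cite{bdffu}. So by Cor.~\ref{numfactorial} the affine index is
bounded if and only if the variety is $\QQ$-factorial. Brenner asked in
\cite[Problem 4.9]{brenner} whether $\ACl A=\Cl A/{\rm torsion}$ holds for every
rational singularity $A$. It does not.

\begin{example}
Let $S$ be a smooth projective surface with $p_g=q=0$ which is the quotient of
the product of two upper half planes by an irreducible torsion free lattice in
$\operatorname{PSL}_2(\RR)^2$. Such surfaces were constructed by Kuga and Shavel
\cite{shavel}. They have Picard number two. The cotangent bundle splits as
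$L_1\oplus L_2$, where $L_1^2=L_2^2=0$ and $K_S=L_1+L_2$ is ample.

The Poincar\'e metric gives $L_i$ a semipositive curvature form, which vanishes
only along one of the two foliations. Since the lattice is irreducible, neither
foliation has a compact leaf. So $L_1$ and $L_2$ have positive degree on every
curve. Hence every curve is numerically equivalent to $aL_1+bL_2$ with $a,b>0$,
and it is ample.

For large $m$ let $A$ be the local ring at the vertex of the cone over $S$ with
respect to $mK_S$. Then $\ACl A=0$ by \cite[Cor.~5.2]{brenner}, whereas
$\Cl A=\Pic S/\ZZ\, mK_S$ has rank one. The singularity is rational, because
$H^i(S,\O_S(nmK_S))=0$ for all $i>0$ and $n\geq 0$.
\end{example}

\begin{problem}
Cor.~\ref{undecidable} concerns all hypersurfaces of a variety at once, and its
proof says nothing about a single one. Is there an algorithm which decides
whether the complement of one given hypersurface in a normal affine variety is
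affine?
\end{problem}

%===========================================================
\end{document}
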